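# Optimal Sublinear Size Estimation for Arbitrary Relational Algebra Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size estimation problem asks for the approximate number of answers to a fixed query $Q$, given index access to large tables that are filtered by selection predicates. When $Q$ is a join, with subgraph counting as the basic case, a line of work starting with Assadi, Kapralov and Khanna solves the problem with about $\mathrm{AGM}/\mathrm{OUT}$ index probes. Here $\mathrm{OUT}$ is the number of answers and $\mathrm{AGM}$ is its largest possible value. Beyond joins, optimal algorithms are known only for a few families of join-project queries.

We determine the probe complexity of this problem for every query built from joins, projections, unions and differences, for all table sizes and all output sizes. It is given by a function $\Lambda$ defined by explicit linear programs. A single algorithm, which is told nothing about $\mathrm{OUT}$, computes a $(1\pm\varepsilon)$-approximation with $O(\Lambda(c\varepsilon^2\mathrm{OUT})+\varepsilon^{-2})$ probes. Conversely, $\Omega(\Lambda(CT))$ probes are needed to distinguish zero answers from at least $T$, even after unlimited preprocessing of the unfiltered tables. All constants depend only on $Q$, and there are no logarithmic factors. For acyclic join-project queries on tables of equal size, we also match the bound in running time, up to logarithms, wherever it is sublinear.

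## 1 Introduction

Query optimizers and approximate query processors need to know how many answers a query has without evaluating it. Hou, Ozsoyoglu and Taneja [HOT88] proposed in 1988 to estimate this number by sampling, for an arbitrary relational algebra expression. The question also contains many graph estimation problems. Counting copies of a subgraph is a join. Counting the vertices that lie in a copy needs a projection, and counting the edges that lie in no copy needs a difference. We ask how much of the input must be inspected to answer such questions.

The problem is as follows. A query $Q$ is a fixed expression built from natural joins, projections, unions and differences, under set semantics. Each leaf $e$ of $Q$ holds a table $R_e$ of $N_e$ tuples and a selection predicate, or *filter*. A tuple is *marked* if it passes the filter, and $Q$ is evaluated on the marked tuples. We want a $(1\pm\varepsilon)$-approximation to the number $\mathrm{OUT}$ of answers. The tables are indexed, but the marks are not. We call an index access a *probe*. For an assignment $a$ of values to some of the variables, there are two kinds:

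- **Count probe $(e,a)$:** the number of tuples of $R_e$, marked or not, that agree with $a$. If $a$ specifies a whole tuple of $R_e$, its mark is also returned.
- **Access probe $(e,a,i)$:** the $i$-th tuple of $R_e$ that agrees with $a$, together with its mark.

For binary tables, these probes give degree, pair, neighbor and edge-sample access to a graph, and the marks play the role of edge colors. This is the colorful model in which Assadi, Kapralov and Khanna [AKK19] studied join size estimation, extended to tables of any arity.

### 1.1 Our Contributions

Let $X$ be the set of output variables of $Q$. A *branch* of $Q$ is a set of leaves obtained by keeping one side of each union and optionally dropping the right side of each difference. Thus a join-project query has a single branch, consisting of all its leaves.

A *packing* for a set $B$ of leaves gives each variable $v$ a weight $y_v\ge0$ so that $y(e)\le\log N_e$ for all $e\in B$. Here we identify a leaf with its set of variables and write $y(S)=\sum_{v\in S}y_v$. For $T>0$, define

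$$
\Lambda(T)=\max_{B,f,y}\ \min\left\{2^{y(f)},\ \frac{2^{y(X\cup f)}}{T}\right\}.\tag{1}
$$

The maximum is over branches $B$, leaves $f\in B$, and packings $y$ for $B$ with $2^{y(X)}\ge T$. We set $\Lambda(T)=1$ if there is no such choice. For fixed $B$ and $f$, taking logarithms turns (1) into a linear program. The function $\Lambda$ is non-increasing.

> **Theorem 1.** For every query $Q$ there are a constant $c>0$ and a randomized algorithm with the following guarantee. Given $\varepsilon\in(0,1)$, with probability at least $4/5$ it outputs a $(1\pm\varepsilon)$-approximation to $\mathrm{OUT}$ and makes
> $$O\big(\Lambda(c\varepsilon^2T)+\varepsilon^{-2}\big)\ \text{ probes, where } T=\max\{\mathrm{OUT},1\}.$$
> The algorithm needs no advice about $\mathrm{OUT}$. It also produces independent, exactly uniform samples from the set of answers.

> **Theorem 2.** For every query $Q$ there is a constant $C$ such that the following holds for all table sizes and all $T\ge1$ with $\Lambda(CT)>1$. Distinguishing $\mathrm{OUT}=0$ from $\mathrm{OUT}\ge T$ with probability $2/3$ requires $\Omega(\Lambda(CT))$ probes, even if the algorithm knows the tables and only the marks are hidden.

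**Optimality of Our Bounds.** For fixed $\varepsilon$, the two theorems differ only by constant factors in the cost and in the argument of $\Lambda$. The second kind of factor matters only when $T$ is within a constant factor of the AGM bound of some branch, where $\Lambda$ may jump (Section 3.2). Everywhere else, the worst-case cost on inputs with at least $T$ answers is $\Theta(\Lambda(T))$.

**Examples.** The table lists some values of (1) when all tables have size $N$. Each entry is to be capped at $N$, and $T$ ranges up to the largest possible output size. In the graph problems, each edge of the small graph has its own filter.

| What is counted | $\Lambda(T)$ |
|---|---|
| answers to a join with fractional edge-cover number $\rho$ | $N^{\rho}/T$ |
| distinct values in a column | $N/T$ |
| vertices lying in an $\ell$-clique, $\ell\ge3$ | $(N/T)^2$ |
| $j$-cliques lying in an $\ell$-clique, $2\le j<\ell$ | $N^{\min\{\ell,\,j+2\}/2}/T$ |
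| edges lying in no triangle | $N^{3/2}/T$ |
| pairs joined by a walk of length $\ell\in\{2,3\}$ | $N^2/T$ |
| pairs joined by a walk of length $\ell\ge4$ | $N$ |

Formula (1) also says exactly when sublinear estimation is possible. With tables of size $N$, let $\sigma(Q)$ be the maximum of $y(X\setminus f)/\log N$ over branches $B$, leaves $f\in B$ and packings with $y(f)=\log N$. Then $\Lambda(N^t)=N$ for $t\le\sigma(Q)$, and $\Lambda(N^t)=N^{1-\Omega(1)}$ for $t>\sigma(Q)$.

**Comparison with Earlier Bounds.** The first row is the bound of [AKK19] for binary tables. It was extended to other joins by Chen and Yi [CY20], and to all joins by Deng, Lu and Tao [DLT23] and by Kim, Ha, Fletcher and Han [KHFH23]. The matching lower bound in [AKK19] is proved at the single output size $N^{\rho-1}$.

For general join-project queries, the best earlier bound we know divides the AGM bound of the *unprojected* join by $\mathrm{OUT}$ [CY20, KHFH23]. For vertices in $\ell$-cliques this is $N^{\ell/2}/T$, which is never sublinear when $\ell\ge4$. Hu and Huang [HH26] recently obtained optimal bounds, without filters, for matrix, star and chain queries. We know of no earlier tight bound for general join-project queries, or for general queries with unions and differences.

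**Running Time.** Theorem 1 counts probes. The same bound should not be expected for the running time of all queries, since a query without output variables can ask whether a graph contains a $100$-clique. It does hold for two broad classes.

> **Theorem 3.** Let $Q$ be a join-project query on tables of size $N$. Suppose that $Q$ is $\alpha$-acyclic, or that its tables have arity at most two and its non-output variables induce a forest. Whenever $\Lambda(c\varepsilon^2T)<N$, a $(1\pm\varepsilon)$-approximation to $\mathrm{OUT}$ can be computed with probability $3/4$ in time $\Lambda(c\varepsilon^2T)\cdot\mathrm{poly}(\log N,1/\varepsilon)$, where $T=\max\{\mathrm{OUT},1\}$.

**The Role of Filters.** The upper bounds also hold when there are no filters, or when several leaves hold the same table. Theorem 2 uses the freedom to filter each leaf separately. For self-join-free join-project queries in which every variable occurs in at least two leaves, the lower bound holds with no filters at all (Section 5.2).

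Some such hypothesis is necessary. The algorithms of [HH26] beat $\Lambda$ on unfiltered star queries, and uncolored stars can be counted faster than colored ones (see [AKK19]). We do not classify these filter-free cases.

### 1.2 Main Ideas in Our Algorithm

Formula (1) comes from a simple hard instance. Give each variable $v$ a domain of size $2^{y_v}$, make every table a full product, and hide a few marks in $R_f$. These marks create $T$ answers, and finding one takes as many probes as the minimum in (1). The main task is to show that no database is harder than these products.

Our algorithm follows the propose-and-verify scheme of [CY20]: it draws a candidate answer $x$ and then decides whether $x$ is an answer. To decide, it retrieves the tuples that can affect $x$, and it only ever enumerates values for sets of variables that lie inside one leaf. Every reply is stored and reused for later candidates. This reuse is what accounts for the term $2^{y(f)}$ in (1). It also means that the total cost depends on how the verifications overlap, which can be arbitrarily irregular.

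We handle this by turning a long execution into a hard instance. Suppose the algorithm is likely to make $M$ distinct probes of one kind. Pick one of them at random, together with the candidate that caused it. The resulting random variable has high entropy in three ways, because candidates are drawn at a low rate and probes are not repeated.

The chain rule converts these entropies into weights on the variables. One order of the variables gives a valid packing that may have too little weight on the probed table. Another order gives enough weight there, but may violate the size constraints. We move along the segment from the first vector to the second, and stop when a constraint is about to fail. Whichever constraint it is, the point we reach proves $\Lambda\ge M$. The argument needs no partition of the data by degrees, which is why no logarithms appear.

### 1.3 Further Related Work

The AGM bound is due to Atserias, Grohe and Marx [AGM13], and joins can be evaluated within it [NPRR18]. Sublinear subgraph counting is also studied in [ELRS15, BER21, ELRR25], and sampling for distinct values in [CCMN00]. Polynomial-time and parameterized approximation schemes for conjunctive queries appear in [ACJR21, FGRZ22]; these read the whole input. Zhao, Deep, Frisk and Koutris [ZDFK26] use entropy to study output-sensitive *evaluation* of join-project queries.

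Several of our ingredients are known. The candidate sampler is essentially that of [KHFH23]. Assigning each answer to one of several overlapping sets follows [KLM89]. Stopping after a fixed number of successes is a form of adaptive sampling [LNS90]. Our verification combines level-wise candidate generation [AS94] with the rule of scanning the smaller side [NPRR18]. Obtaining a packing from the chain rule is standard (see [Ngo18]). The analysis of the stored probes in Section 4.2 is, to our knowledge, new.

## 2 Preliminaries

**Notation.** Logarithms are base two. The query has $k$ leaves and a set $V$ of $n$ variables. Every leaf has at least one variable and at least one tuple. Values are natural numbers.

For an assignment $a$ and a set $S$ of variables, $a_S$ is the restriction of $a$ to those variables of $S$ that it assigns. We write $R_e(a)$ for the set of tuples of $R_e$ that agree with $a$, and $w_e(a)=|R_e(a)|$. Both ignore marks. A probe to $e$ depends on $a$ only through $a_e$.

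**Queries.** A query $Q$ and its output variables $\mathrm{out}(Q)$ are defined recursively.

- A leaf $e$ outputs its marked tuples.
- $Q_1\bowtie Q_2$ is the natural join, on $\mathrm{out}(Q_1)\cup\mathrm{out}(Q_2)$.
- $\pi_UQ_1$ is the projection to $U\subseteq\mathrm{out}(Q_1)$.
- $Q_1\cup Q_2$ is the union, where $\mathrm{out}(Q_1)=\mathrm{out}(Q_2)$.
- $Q_1-Q_2$, where $\mathrm{out}(Q_2)\subseteq\mathrm{out}(Q_1)$, outputs the answers of $Q_1$ whose restriction is not an answer of $Q_2$.

We name variables so that one removed by a projection occurs only inside the operand of that projection. Hence the two operands of a binary operation share only variables that both of them output.

**Entropy.** Let $a$ be a finitely supported random assignment to $W\subseteq V$, and fix an order on $W$. The *chain-rule vector* of $a$ is $y_v=H(a_v\mid a_u,\ u<v)$ for $v\in W$, and is zero elsewhere.

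**Proposition 2.1.** The chain-rule vector satisfies $y(S)\le H(a_S)$ for all $S$, with equality when $S$ is a prefix of the order. If $w_e(a)>0$ always holds, then

$$H(a_e)+\mathbb E\log w_e(a)\le\log N_e,\tag{2}$$

and in particular $y(e)\le\log N_e$.

*Proof.* The first statement follows from the chain rule and the fact that conditioning reduces entropy. If $p$ is the distribution of $a_e$, the left side of (2) is $\mathbb E\log\big(w_e(a_e)/p(a_e)\big)$. By Jensen's inequality this is at most $\log\sum_uw_e(u)\le\log N_e$, where $u$ ranges over the values of $a_e$. ∎

A *fractional cover* of $W\subseteq V$ is a weighting $\lambda\ge0$ of the leaves with $\sum_{e\ni v}\lambda_e\ge1$ for all $v\in W$. We use the following sampler (see Appendix A.1 for a proof).

**Proposition 2.2 (cf. [KHFH23]).** Let $\lambda$ be a fractional cover of $W$. Let $a$ assign only variables outside $W$, with $w_e(a)>0$ for all $e\in\mathrm{supp}\,\lambda$. There is a procedure that makes $O(1)$ probes, all to leaves in $\mathrm{supp}\,\lambda$, with the following output. Each assignment $b$ to $W$ with $w_e(a,b)>0$ for all $e\in\mathrm{supp}\,\lambda$ is returned with probability exactly
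$$k^{-|W|}\prod_{e\in\mathrm{supp}\,\lambda}w_e(a)^{-\lambda_e}.$$
With the remaining probability the procedure fails.

**Assumption on the Size of the Query.** The query is fixed, and $O$-notation hides factors that depend on it. Arithmetic on reals and biased coin tosses have unit cost. The sizes $N_e$ are found by $k$ count probes.

## 3 A Query Decomposition Using Branches

This section identifies the tuples on which a single answer can depend.

### 3.1 The Decomposition

**Definition 1 (Branch).** The only branch of a leaf $e$ is $\{e\}$. Let $B_1$ and $B_2$ range over the branches of $Q_1$ and $Q_2$. Then:

- the branches of $Q_1\bowtie Q_2$ are the sets $B_1\cup B_2$;
- the branches of $\pi_UQ_1$ are the sets $B_1$;
- the branches of $Q_1\cup Q_2$ are the sets $B_1$ and the sets $B_2$;
- the branches of $Q_1-Q_2$ are the sets $B_1$ and the sets $B_1\cup B_2$.

By induction, every output variable occurs in every branch.

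Let $x$ be an assignment to $\mathrm{out}(Q)$. A *witness* for $x$ consists of a branch $B$ and an extension $a$ of $x$ to the variables of $B$, such that $a_e\in R_e$ for all $e\in B$. These tuples $a_e$ are called *relevant* to $x$. Both notions ignore marks.

**Lemma 3.1.** Every answer has a witness. If two markings of the tables agree on the tuples relevant to $x$, then $x$ is an answer under both or under neither.

*Proof.* We use induction on $Q$. The claim is clear for a leaf. For a union, a witness for $x$ in either operand is a witness in $Q$. For a projection, a witness for any extension of $x$ in the operand is a witness for $x$ in $Q$. Both statements follow in these cases.

Now let $Q$ be $Q_1\bowtie Q_2$ or $Q_1-Q_2$, and let $x_i$ be the restriction of $x$ to $\mathrm{out}(Q_i)$. The operands share only variables assigned by $x$. So any witness for $x_1$ and any witness for $x_2$ combine into a witness for $x$. For a difference, a witness for $x_1$ is also a witness for $x$ by itself. This gives the first statement.

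For the second statement, we may assume that $x$ has a witness, since otherwise it is never an answer. Then $x_1$ has a witness, and for a join so does $x_2$. Hence every tuple relevant to $x_1$ or $x_2$ is relevant to $x$, and the induction hypothesis applies to both operands. ∎

**Remark 3.2.** The proof is unaffected by selections at inner nodes of $Q$, if they are ignored when defining branches. So Theorem 1 also holds with such selections, including the conditions $u\ne v$ that turn homomorphisms into subgraph copies.

### 3.2 Bundles and Their AGM Bounds

A *bundle* is a nonempty union of branches of $Q$. For an assignment $x$ to $X=\mathrm{out}(Q)$, let $P(x)$ be the union of all branches $B$ such that $w_e(x)>0$ for every $e\in B$. The branch of any witness for $x$ lies in $P(x)$. In particular, $P(x)$ is a bundle whenever $x$ is an answer.

The *AGM bound* of a bundle $P$ is
$$A_P=\max\{2^{y(X)}: y\text{ is a packing for }P\}.$$
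By linear programming duality, there is a fractional cover $\lambda^P$ of $X$, supported in $P$, with $A_P=\prod_eN_e^{\lambda^P_e}$. By complementary slackness, an optimal packing has $y(e)=\log N_e$ whenever $\lambda^P_e>0$.

Allowing $B$ in (1) to be any bundle does not change $\Lambda$. Indeed, each leaf of a bundle lies in a branch contained in that bundle, and the branch imposes fewer constraints.

For fixed $B$ and $f$, the program in (1) is feasible exactly when $T\le A_B$. The value of a linear program is Lipschitz in its right-hand side wherever it is finite, with a constant that depends only on the constraint matrix. So changing $T$ by a constant factor changes $\Lambda(T)$ by a constant factor, unless $T$ crosses one of the numbers $A_B$. This justifies the optimality claim in Section 1.1.

## 4 A Sublinear Algorithm for Size Estimation

We now prove Theorem 1. The main component is a *trial* that accepts every answer with the same known probability. The estimate is computed from the number of trials needed for a fixed number of acceptances.

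### 4.1 An Exactly Uniform Trial

The trials depend on an integer parameter $M\ge1$. Tables with $N_e<M$ are *loaded*: they are read in full at the start, and later probes to them are free. All replies obtained in steps 2–4 of the trial below are stored, and those probes are never paid for again.

The following subroutine receives a branch $B$ and an assignment $x$ to $X$ such that the numbers $w_e(x)$, $e\in B$, are known and positive. For every $Z\subseteq V\setminus X$ contained in a leaf of $B$, it computes
$$J_Z=\{z\text{ an assignment to }Z:\ w_e(x,z)>0\text{ for all }e\in B\}.$$
The set $J_\emptyset$ consists of the empty assignment.

> **explore$(B,x)$.** For each such $Z\neq\emptyset$, in order of increasing size:
>
> 1. Let $G$ be the set of unloaded leaves of $B$ that contain $Z$.
> 2. Let $C_Z$ be the set of assignments $z$ to $Z$ such that $z_{Z'}\in J_{Z'}$ for all $Z'\subsetneq Z$, and $w_e(x,z)>0$ for all loaded $e\in B$. If $G=\emptyset$, set $J_Z=C_Z$ and go to the next $Z$.
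> 3. Let $g_0\in G$ minimize $w_g(x)$, and put $w=w_{g_0}(x)$. If $|C_Z|\le w$, let $L=C_Z$. Otherwise read all of $R_{g_0}(x)$, and let $L$ consist of the members of $C_Z$ that occur in it.
> 4. Ask for $w_g(x,z)$ for all $z\in L$ and $g\in G$. Let $J_Z$ be the set of $z\in L$ for which all these counts are positive.

The set $C_Z$ is determined without probes. It is infinite when $Z$ is a single variable that occurs in no loaded leaf of $B$, and then $R_{g_0}(x)$ is read. Every leaf of $B\setminus G$ is loaded or meets $Z$ in a proper subset. Therefore

$$w_e(x,z)>0\qquad\text{for all }z\in C_Z\text{ and }e\in B\setminus G.\tag{3}$$

Since $J_Z\subseteq L\subseteq C_Z$, induction on $|Z|$ shows that the subroutine computes $J_Z$ correctly. Note that $|L|\le w$, and that for fixed $M$ the sets $C_Z$ and $L$ depend only on $B$, $Z$ and $x$.

Put $\kappa=k^{|X|}$ and $K=\kappa\sum_PA_P$, where the sum is over all bundles.

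> **trial.**
>
> 1. Choose a bundle $P$ with probability $\kappa A_P/K$. Draw an assignment $x$ to $X$ by Proposition 2.2 with the cover $\lambda^P$. Reject if the sampler fails.
> 2. Reject if $w_e(x)=0$ for a loaded $e\in P$. Otherwise ask for $w_e(x)$ for the other $e\in P$, and reject if one of them is zero.
> 3. Run explore$(B,x)$ for every branch $B\subseteq P$. Treating all tuples with unknown marks as unmarked, reject if $x$ is not an answer.
> 4. Reject if the loaded tables and stored replies already show that some branch $B\not\subseteq P$ has $w_e(x)>0$ for all $e\in B$. Otherwise ask for $w_e(x)$ for all leaves $e$, and accept $x$ if and only if $P(x)=P$.

We call the result of step 1 a *draw*.

**Lemma 4.1.** A draw $(P,x)$ is accepted if and only if $x$ is an answer and $P=P(x)$. Hence a trial accepts each answer with probability exactly $1/K$.

*Proof.* A draw with $P\ne P(x)$ is never accepted. Suppose $P=P(x)$. Then steps 2 and 4 do not reject.

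Let $u\in R_f$ be relevant to $x$ through a witness with branch $B$, and let $Z=f\setminus X$. Then $B\subseteq P$, and $u=(x,z)_f$ for some $z$ in the set $J_Z$ of explore$(B,x)$. The mark of $u$ is known if $f$ is loaded. Otherwise it is revealed by a count probe, in step 2 of the trial if $Z=\emptyset$ and in explore if $Z\ne\emptyset$. By Lemma 3.1, step 3 decides correctly whether $x$ is an answer.

Finally, for an answer $x$, the draw $(P(x),x)$ has probability $\frac{\kappa A_{P(x)}}{K}\cdot\frac1{\kappa A_{P(x)}}=\frac1K$. ∎

### 4.2 The Cost of Many Trials

The next lemma converts a sufficiently spread distribution into a solution of (1).

**Lemma 4.2.** Let $P$ be a bundle, let $Z\subseteq V\setminus X$, and let $\tau>0$. Let $G$ be the set of unloaded leaves of $P$ that contain $Z$, and let $g\in G$. Suppose $(x,z)$ is a finitely supported random assignment to $X\cup Z$ such that:

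- (a) $H(x)\ge\log\tau$, $\ H(x,z)\ge\log(\tau M)$, and $H(x_g,z)\ge\log M$;
- (b) $w_e(x,z)>0$ always holds for each $e\in P\setminus G$;
- (c) some packing $y^0$ for $P$ has $y^0(X)\ge H(x)$ and $y^0(X\cup Z)\ge H(x,z)$.

Then $\Lambda(\tau)\ge M$.

*Proof.* Let $y^1$ be the chain-rule vector of $(x,z)$ for an order that starts with $(X\cap g)\cup Z$. By (a), (b) and Proposition 2.1,
$$y^1(g)\ge\log M,\qquad y^1(X\cup Z)\ge\log(\tau M),\qquad y^1(e)\le\log N_e\ \text{ for }e\in P\setminus G.$$
Let $\theta\in[0,1]$ be the largest number for which $y=(1-\theta)y^0+\theta y^1$ is a packing for $P$ with $y(X)\ge\log\tau$. It exists because $\theta=0$ qualifies. Both $y^0$ and $y^1$ give $X\cup Z$ weight at least $\log(\tau M)$, and hence so does $y$.

We claim that $y(f)\ge\log M$ for some $f\in G$.

- If $\theta=1$, take $f=g$.
- If $y(X)=\log\tau$, then $y(g)\ge y(Z)\ge\log M$. Again take $f=g$.
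- Otherwise, the constraint of some $f\in P$ is tight at $y$ and violated by $y^1$. Such a leaf lies in $G$, so it is unloaded and $y(f)=\log N_f\ge\log M$.

Since $f\supseteq Z$, we also have $y(X\cup f)\ge\log(\tau M)$. So both terms of (1) are at least $M$. ∎

We apply this lemma to the probes themselves. Consider consecutive trials that share the stored replies. We attach *records* $(x,z)$ to paid probes, where $x$ is always the candidate of the current trial. Each record has a *type*, which consists of one of the four cases below together with a bundle, a set $Z$ and a leaf $g$.

1. A paid probe for $w_g(x)$ in step 2 of a trial has record $x$. Its bundle is $P$, and $Z=\emptyset$.
2. A paid probe for $w_g(x,z)$ in explore$(B,x)$ has record $(x,z)$. Its bundle is $B$.
3. When explore$(B,x)$ pays to read $R_g(x)$, the $i$-th access has record $(x,z)$, where $z$ is the $i$-th member of $C_Z$ in lexicographic order. This member exists because $|C_Z|>w_g(x)$. The bundle is $B$.
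4. Suppose a trial reaches the probing part of step 4 and then rejects. After step 2 we have $P\subseteq P(x)$, so some branch $B\not\subseteq P$ has all counts $w_e(x)$ positive. This was not known before the step, so a probe for $w_g(x)$ with $g\in B$ was paid. We give one such probe the record $x$, with bundle $B$ and $Z=\emptyset$.

Each record accounts for at most $k$ probes. The only probes in steps 2–4 that remain unaccounted for are at most $k$ per accepted trial.

*Different records of one type have different values of $(x_g,z)$.* In cases 1, 2 and 4, this pair determines the probe, which is paid only once. In case 3, the list $R_g(x)$ is determined by $x_g$ and is read only once, and its accesses receive different values of $z$.

Let $n_0$ bound the number of types; it depends only on $Q$. Put $\delta=1/(10(n_0+1))$.

**Lemma 4.3.** Let $\tau>0$ and $M>\Lambda(\tau)$, and run $r\le\delta K/(2^k\tau)$ trials. With probability at least $9/10$, step 1 costs $O(M)$ probes in total and every type has fewer than $M$ records.

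*Proof.* We start with step 1. It is free for a bundle $P$ unless some unloaded leaf $e$ has $\lambda^P_e>0$. In that case $A_P<\tau M$. Otherwise an optimal packing for $P$ would have $2^{y(X)}\ge\tau M$ and $2^{y(e)}=N_e\ge M$, giving $\Lambda(\tau)\ge M$.

There are at most $2^k$ bundles. So the expected number of trials that pay in step 1 is at most $r\cdot2^k\kappa\tau M/K\le\delta\kappa M$. By Markov's inequality, this number exceeds $\kappa M$ with probability at most $\delta$.

Now fix a type, and let $\mathcal E$ be the event that it has at least $M$ records. By the union bound, it suffices to prove $\Pr[\mathcal E]\le\delta$. Suppose not. Condition on $\mathcal E$, and let $(x,z)$ be uniform among the first $M$ records of this type. We verify the hypotheses of Lemma 4.2, which then contradicts $M>\Lambda(\tau)$.

*Hypothesis (a).* A fixed assignment $\xi$ to $X$ is the candidate of a given trial with probability at most $2^k/K$. So it is drawn in some trial with probability at most $\delta/\tau$. Conditioned on $\mathcal E$, this probability is at most $1/\tau$. In each execution, the $M$ records have different values of $(x_g,z)$. Hence, for all $\xi$, $\zeta$ and $u$,
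$$\Pr[x=\xi]\le\frac1\tau,\qquad\Pr[(x,z)=(\xi,\zeta)]\le\frac1{\tau M},\qquad\Pr[(x_g,z)=u]\le\frac1M.$$
These give the three entropy bounds.

*Hypothesis (b).* In case 1, the set $P\setminus G$ consists of the loaded leaves of $P$, which were checked first. In cases 2 and 3 we have $z\in C_Z$, so (3) applies. In case 4, all counts in $B$ are positive.

*Hypothesis (c).* In case 1, the sampler guarantees $w_e(x)>0$ for all $e\in\mathrm{supp}\,\lambda^P$. So a chain-rule vector $y$ of $x$ satisfies
$$H(x)=y(X)\le\sum_e\lambda^P_e\,y(e)\le\log A_P.$$
We take $y^0$ to be an optimal packing for $P$. In case 4, any chain-rule vector of $x$ is a packing for $B$, and serves as $y^0$.

In cases 2 and 3, let $y^0$ be the chain-rule vector of $(x,z)$ for an order that starts with $X$. Then $y^0(X)=H(x)$ and $y^0(X\cup Z)=H(x,z)$. The constraints of $B\setminus G$ hold by (b). Given $x$, the value $z$ lies in a fixed set of at most $\min_{e\in G}w_e(x)$ elements, namely $L$ or the first $w$ members of $C_Z$. So for $e\in G$, inequality (2) gives
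$$y^0(e)\le H(x_e)+H(z\mid x)\le H(x_e)+\mathbb E\log w_e(x)\le\log N_e.$$
Thus $y^0$ is a packing for $B$. ∎

### 4.3 An Algorithm for Estimating the Number of Answers

Let $s=\lceil40/\varepsilon^2\rceil$, and let $C_0$ be a sufficiently large constant depending on $Q$.

> **estimate.** For $M=s,2s,4s,\dots$, run the following phase.
>
> 1. Load the tables with $N_e<M$, and start with no stored replies.
> 2. Run trials. Reuse the draws of earlier phases, in order, before making new ones.
> 3. If the $s$-th acceptance occurs in trial $\nu$, output $sK/\nu$. If it has not occurred after $\lfloor2sK\rfloor$ trials, output $0$.
> 4. Abandon the phase once it has made more than $C_0M$ probes, but never in the middle of a draw.

*Proof of Theorem 1.* The distribution of a draw does not depend on $M$. We may therefore regard all phases as reading one infinite sequence of independent draws. By Lemma 4.1, the accepted draws and the output depend only on this sequence, and not on which phase finishes. In particular, the accepted assignments are independent uniform answers. Some phase finishes, because eventually all tables are loaded.

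If $\mathrm{OUT}=0$, the output is $0$. Otherwise put $p=\mathrm{OUT}/K$. The index $\nu$ of the $s$-th acceptance has mean $s/p$ and variance at most $s/p^2$. By Chebyshev's inequality,
$$\Pr\Big[\,|\nu-s/p|>\tfrac\varepsilon2\cdot\tfrac sp\,\Big]\le\frac4{s\varepsilon^2}\le\frac1{10}.$$
So in either case, with probability at least $9/10$, the output is a $(1\pm\varepsilon)$-approximation and is determined within $r=\lfloor2sK/T\rfloor$ trials.

Set $\tau=\delta T/(2^{k+1}s)$. Then $r\le\delta K/(2^k\tau)$, and $\tau\ge c\varepsilon^2T$ for a constant $c>0$. Consider the first value of $M$ with $M>\Lambda(\tau)$, and apply Lemma 4.3 to the first $r$ draws. With probability at least $9/10$, the draws and the records account for $O(M)$ probes. Loading costs at most $kM$, and the accepted trials add at most $ks\le kM$.

Hence, with probability at least $4/5$, the output is correct and the algorithm stops in this phase or earlier. This value of $M$ is at most $\max\{s,2\Lambda(\tau)\}$. The budgets of the phases form a geometric series, so the total cost is $O(\Lambda(c\varepsilon^2T)+\varepsilon^{-2})$. ∎

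### 4.4 Extension to Running Time

Let $Q$ be as in Theorem 3. Its only bundle is the set of all leaves, whose AGM bound we denote by $A$. For $\tau\le A$, let $\widehat\Lambda(\tau)$ be defined as in (1), but with the minimum replaced by its second term.

**Lemma 4.4.** For the queries of Theorem 3, $\Lambda(\tau)\ge\min\{N,\widehat\Lambda(\tau)\}$.

*Proof.* Fix a leaf $f$ that attains $\widehat\Lambda(\tau)$. If some optimal $y$ has $y(X)=\log\tau$, then $y(X\cup f)-\log\tau\le y(f)$, and so $\Lambda(\tau)\ge\widehat\Lambda(\tau)$.

Otherwise, every packing that maximizes $y(X\cup f)$ among *all* packings has $y(X)>\log\tau$. If one did not, the segment joining it to an optimal $y$ would contain an optimal point with $y(X)=\log\tau$. So all these packings attain $\widehat\Lambda(\tau)$.

Choose one that is a vertex of the polytope of packings supported on $X\cup f$, and measure weights in units of $\log N$. For arity at most two, this vertex is half-integral [NT74]. For an acyclic query it is integral. Indeed, the primal graph is chordal and each of its cliques lies in a leaf [BFMY83], and the clique constraints of a perfect graph define an integral polytope [Chv75].

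If $y(f\setminus X)=1$, let $f'=f$. Otherwise at most one variable of $f\setminus X$ has positive weight. Take that variable, or any variable of $f$ if there is none. Its weight cannot be increased, so it lies in a leaf $f'$ with $y(f')=1$. In both cases $y(f')=1$ and $y(X\cup f')\ge y(X\cup f)$. Using $f'$ in (1) proves the lemma. ∎

*Proof of Theorem 3.* We keep the draws, the stopping rule and the values of $r$ and $\tau$ from Section 4.3. We load no tables and use a different verification.

Let $x$ be a new candidate with $w_e(x)>0$ for all $e$; other candidates are rejected, and repeated ones reuse their verdict. For each leaf $f$, let $A_f(x)$ be the maximum of $2^{y(f\setminus X)}$ over $y\ge0$ supported on $f\setminus X$ with $y(e)\le\log w_e(x)$ for all $e$. Run the sampler of Proposition 2.2 with $a=x$, $W=f\setminus X$ and the optimal dual cover, $O(A_f(x)\log N)$ times. Keep each result $z$ for which $(x,z)_f$ is a marked tuple.

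With probability at least $99/100$, this finds all marked relevant tuples for all candidates, since there are at most $N^{O(1)}$ such pairs. The hypergraph of the sets $f\setminus X$ is acyclic. So Yannakakis's algorithm [Yan81] decides whether $x$ is an answer in time near-linear in the number of tuples found.

The number of trials is $r=O(A/\tau)=O(\widehat\Lambda(\tau))$. It remains to bound, for each $f$, the sum of $A_f(x)$ over the distinct verified candidates. Suppose this sum exceeds $M=2\widehat\Lambda(\tau)$ with probability more than $\delta$. Condition on this event, and choose one of these candidates $x$ with probability proportional to $A_f(x)$. As in Lemma 4.3,
$$\Pr[x=\xi]\le\tau^{-1}\min\{1,A_f(\xi)/M\}.$$
Hence $H(x)\ge\log\tau$ and $H(x)+\mathbb E\log A_f(x)\ge\log(\tau M)$.

Let $y$ be the sum of a chain-rule vector of $x$ and the expectation of the vector attaining $A_f(x)$. By (2), $y$ is a packing. It shows $\widehat\Lambda(\tau)\ge M$, a contradiction.

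We may take $n_0\ge k$, so the total failure probability is at most $1/10+1/100+k\delta<1/4$. Since $\Lambda(\tau)\le\Lambda(c\varepsilon^2T)<N$, Lemma 4.4 gives $\widehat\Lambda(\tau)\le\Lambda(c\varepsilon^2T)$, and the time bound follows. ∎

## 5 Lower Bounds

We first prove Theorem 2, and then remove the filters for a class of join-project queries.

### 5.1 A Lower Bound for Arbitrary Queries

Differences create alternating quantifiers, so the marks will encode the input of a formula of bounded depth. Let $\mathsf R(\varphi)$ be the randomized decision-tree complexity of a Boolean function $\varphi$, with error $1/3$. Let $\mathrm{OR}_m\circ\varphi$ be the OR of $m$ copies of $\varphi$ on disjoint inputs. We use the following known fact (see Appendix A.2 for a proof).

**Proposition 5.1 (cf. [GJPW18]).** For every non-constant $\varphi$, $\ \mathsf R(\mathrm{OR}_m\circ\varphi)=\Omega(m\cdot\mathsf R(\varphi))$.

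Call a function *$j$-layered* if it is obtained from a single input bit by negations and at most $j$ operations $\varphi\mapsto\mathrm{OR}_m\circ\varphi$. Negation preserves $\mathsf R$. So for constant $j$, a $j$-layered function of $\ell$ bits has complexity $\Omega(\ell)$.

**The construction.** Let $C=2^n$, and let $B,f,y$ attain $\Lambda(CT)$. Replacing $B$ by a smaller branch that contains $f$ keeps $y$ a packing. We may therefore assume that $B$ meets the right side of a difference only if that side contains $f$.

Give each variable $v$ a domain of size $d_v=\lfloor2^{y_v}\rfloor$. For $S\subseteq V$, the *box* on $S$ is the product of the domains of its variables. Its size $d(S)$ lies between $2^{y(S)-n}$ and $2^{y(S)}$. In particular, $d(X)\ge T$.

For $e\in B$, let $R_e$ contain the box on $e$. These tuples are all marked when $e\ne f$, and the marks in the box on $f$ are chosen below. Pad every table, including those outside $B$, with unmarked tuples until it has size $N_e$.

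**Proposition 5.2.** There is an $n$-layered function $\varphi$ of $d(f\setminus X)$ bits with the following property. An assignment $x$ is an answer if and only if it lies in the box on $X$ and $\varphi$ equals $1$ on the marks of the box tuples in $R_f(x)$.

*Proof.* A subexpression with no leaf in $B$ has no answers. A subexpression that meets $B$ but does not contain $f$ outputs its whole box. This follows by induction: $B$ meets both sides of such a join, one side of such a union, and only the left side of such a difference.

We now prove the statement for each subexpression on the path from $f$ to the root, with its output variables in place of $X$. At $f$, the function is a single mark. Each later operation has one of three effects.

- A join with a box, a union with the empty set, or the subtraction of the empty set leaves the function unchanged.
- Subtraction from a box negates the function.
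- A projection takes the OR of disjoint copies of the function, one for each assignment to the removed variables of $f$. If it removes no variable of $f$, the function is unchanged.

At most $n$ projections remove a variable of $f$. ∎

*Proof of Theorem 2.* Let $b=\lceil T/d(X\setminus f)\rceil$. Since $d(X)\ge T$, we have $b\le d(X\cap f)$. Choose $m=\lfloor d(X\cap f)/b\rfloor$ disjoint blocks of $b$ points each in the box on $X\cap f$.

Given an input $(u_1,\dots,u_m)$ to $\mathrm{OR}_m\circ\varphi$, mark the box tuples of $R_f$ that extend each point of block $i$ according to $u_i$. For points outside the blocks, use a fixed input on which $\varphi$ is $0$. By Proposition 5.2,
$$\mathrm{OUT}=b\cdot d(X\setminus f)\cdot|\{i:\varphi(u_i)=1\}|.$$
This is $0$ if the OR is false, and at least $T$ if it is true.

The tables and their orders are fixed, and a probe reveals at most one mark. So an algorithm that distinguishes the two cases computes $\mathrm{OR}_m\circ\varphi$ while reading at most one bit per probe. This function is $(n+1)$-layered. Since $m\ge d(X\cap f)/(2b)$ and $b\le2\max\{1,T/d(X\setminus f)\}$, its number of input bits is
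$$m\cdot d(f\setminus X)\ \ge\ \frac14\min\Big\{d(f),\ \frac{d(X\cup f)}T\Big\}\ \ge\ 2^{-n-2}\,\Lambda(CT).$$
The theorem follows from Proposition 5.1. ∎

### 5.2 A Lower Bound Without Filters

The next construction hides the marks in the tuples themselves. It plays the role of the degree-preserving edge switch in [AKK19].

**Theorem 4.** Let $Q$ be a join-project query whose leaves hold separate tables, and suppose every variable occurs in at least two leaves. Then the bound $\Omega(\Lambda(CT))$ of Theorem 2 holds for unknown tables of sizes at most $2^nN_e$ in which all tuples are marked.

*Proof.* Take the instance above without padding, and append a bit to every value. In the tables other than $R_f$, all appended bits are $0$. Replace each box tuple of $R_f$ by its $2^{|f|-1}$ versions of even parity if it was marked, and by those of odd parity otherwise. Then mark everything.

Every variable of $f$ occurs in another leaf, so only all-zero versions take part in the join. The all-zero version of a tuple is present exactly when that tuple was marked. Hence $\mathrm{OUT}$ is unchanged.

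Order each list $R_f(a)$ by the underlying box tuple first. If $a$ leaves a variable of $f$ unassigned, each consistent box tuple contributes a number of versions that does not depend on its parity. So a count probe reveals no original mark, and an access probe depends on only one. If $a$ assigns all variables of $f$, the probe also depends on only one original mark. The reduction in Theorem 2 therefore applies. ∎

## Appendix A: Missing Details and Proofs

### A.1 Proof of Proposition 2.2

We assign the variables of $W$ one at a time. Let $a'$ be the current assignment, let $v$ be the next variable, and let $E_v$ be the set of leaves in $\mathrm{supp}\,\lambda$ that contain $v$.

Choose a uniform $e\in E_v$ and a uniform tuple of $R_e(a')$, and let $u$ be the value of that tuple at $v$. For all $e\in E_v$, compute $r_e=w_e(a',u)/w_e(a')\le1$ by count probes. The probability of proposing $u$ is
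$$q=\frac1{|E_v|}\sum_{e\in E_v}r_e\ \ge\ \frac1k\max_{e\in E_v}r_e\ \ge\ \frac1k\prod_{e\in E_v}r_e^{\lambda_e},$$
where the last step uses $\sum_{e\in E_v}\lambda_e\ge1$. Keep $u$ with probability $\prod_{e\in E_v}r_e^{\lambda_e}/(kq)$, and fail otherwise.

The ratios telescope. So a complete assignment $b$ is reached with probability
$$k^{-|W|}\prod_{e\in\mathrm{supp}\,\lambda}\big(w_e(a,b)/w_e(a)\big)^{\lambda_e}.$$
Return it with probability $\prod_{e\in\mathrm{supp}\,\lambda}w_e(a,b)^{-\lambda_e}$, which is at most $1$ for any $b$ that is reached. ∎

### A.2 Proof of Proposition 5.1

By the minimax principle, there is a distribution $\mu$ on which every algorithm reading fewer than $\mathsf R(\varphi)$ bits errs with probability more than $1/3$. It gives positive mass to $\varphi^{-1}(0)$, since otherwise a constant answer would be correct. Let $\mu_0$ be $\mu$ conditioned on $\varphi=0$.

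Take an algorithm for $\mathrm{OR}_m\circ\varphi$ with error $1/10$ that reads $q=O(\mathsf R(\mathrm{OR}_m\circ\varphi))$ bits. Given an input $u$ to $\varphi$, place it in a uniformly random position $i$, and fill the other positions independently from $\mu_0$. Run the algorithm, but stop and answer $1$ if it tries to read more than $10q/m$ bits of $u$.

If $\varphi(u)=1$, the error is at most $1/10$. If $u\sim\mu_0$, then $i$ is independent of the combined input. The expected number of bits read from $u$ is then at most $q/m$. So the run is stopped with probability at most $1/10$, and the error is at most $1/5$. The error under $\mu$ is therefore below $1/3$, which forces $\mathsf R(\varphi)\le10q/m$. ∎
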